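\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sol}{\mathcal{S}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A short proof of the Konieczny--Mucha theorem\\[3pt]
on steady Navier--Stokes flows in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We consider the steady Navier--Stokes system in the plane, with an external force and a nonzero velocity at infinity. Konieczny and Mucha proved its unique solvability, in weighted spaces defined through the Fourier transform across the stream, when the velocity at infinity is large compared with the force. We give a short proof of their theorem. An exact formula for the modulus of the gradient of the Green function yields one estimate, valid at all frequencies, which controls both the pressure and the velocity. The nonlinear term then needs only H\"older's inequality. The argument admits larger forces, under a scale-invariant condition, and also recovers the comparison with the Oseen flow.

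\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{NS}
 u\cdot\nabla u-\Delta u+\nabla p=F,\qquad \Div u=0\qquad\text{in }\R^2
\end{equation}
for a velocity $u$ and a pressure $p$. The force $F$ is given, and so is the speed $U>0$ in the condition
\begin{equation}\label{limit}
 u\to (U,0)\qquad\text{as }|x|\to\infty .
\end{equation}

Much of what is known comes from the related problem of flow past an obstacle. There Leray \cite{Leray} constructed solutions with finite Dirichlet integral, a bound which in two dimensions does not by itself give (\ref{limit}). Their behaviour at infinity was analysed by Gilbarg and Weinberger \cite{GW} and by Amick \cite{Amick}. For small $U$, Finn and Smith \cite{FS} obtained solutions with the right limit by perturbing the Oseen system; see also \cite[Chapter XII]{Galdi}. In the whole plane, Guillod, Korobkov and Ren \cite{GKR} carried out Leray's method for compactly supported forces and verified (\ref{limit}) when $U$ is large relative to the force.

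Another approach regards $x_1$ as time and applies the Fourier transform in $x_2$. Wittwer \cite{Wittwer} and Haldi and Wittwer \cite{HW} used it in a downstream half-plane. Konieczny and Mucha \cite{KM} used it in the whole plane, and theirs is the theorem we reprove. The closest later work we know is that of Fujii and Tsurumi \cite{FT}, who prove a scale-invariant counterpart in anisotropic Besov spaces by means of Littlewood--Paley decompositions and paraproducts. Both \cite{KM} and \cite{FT} estimate the parts of the solution operator one by one and treat frequencies below and above $U$ separately. Our purpose is to remove these case distinctions.

We write $t=x_1$ and
\[
 \hat f(t,\xi)=\frac1{2\pi}\int_\R e^{-i\xi x_2}f(t,x_2)\,dx_2 .
\]
Convolution in $t$ is denoted by $*$ and convolution in $\xi$ by $\star$, so that $\widehat{fg}=\hat f\star\hat g$. Vectors and matrices carry the Euclidean norm, and all suprema are essential.

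\begin{Definition}
The Banach spaces $\X_\beta$, $\Y$ and $\Z$ of measurable functions of $(t,\xi)\in\R^2$ are given by the norms
\begin{gather*}
 \|a\|_{\X_\beta}=\sup\,(1+|t|\xi^2)^{\beta}|a|,\qquad
 \|a\|_{\Y}=\sup\,|t|^{1/2}|a|,\\
 \|a\|_{\Z}=\sup\,(U+|t|\xi^2)^{1/2}|a| .
\end{gather*}
\end{Definition}

The first two spaces are those of \cite{KM}. Note that $\Z\subset\X_\beta$ for $\beta\le1/2$. For $v=u-(U,0)$ the problem reads
\begin{align}
 U\partial_1v-\Delta v+\nabla p&=F-\Div(v\otimes v),\qquad \Div v=0,\label{V}\\
 v&\to0\qquad\text{as }|x|\to\infty.\label{Vlimit}
\end{align}
(In \cite{KM}, $U$ is called $u_\infty$, and $p$ enters this system with the opposite sign.) By a \emph{solution} we mean a pair of real tempered distributions satisfying (\ref{V}), with $\hat p\in\Y$ and $\hat v\in\X_\beta$ for some $\beta>1/4$. Plancherel's theorem then gives
\[
 \|v(t,\cdot)\|_{L^2(\R)}^2\le C|t|^{-1/2}.
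\]
So $v$ is square integrable on every strip $|x_1|<R$, and its $L^2$ norm on the strip $|x_1-t|<1$ tends to zero as $|t|\to\infty$. Hence $v\otimes v$ is well defined, and (\ref{Vlimit}) holds automatically in the sense that
\begin{equation}\label{mean}
 \int_{|y-x|<1}|v(y)|^2\,dy\to0\qquad\text{as }|x|\to\infty .
\end{equation}
The force is real, $\hat F$ is a function, and we measure it by
\[
 N=\|\hat F/|\xi|\|_{\Y}.
\]

Here is the main theorem of Konieczny and Mucha \cite[Theorem 1.3]{KM}.

\begin{Theorem}\label{thmKM}
Let $\beta\in(1/4,1/2)$. There are constants $c,C>0$, depending only on $\beta$, such that for $U\ge1$ and $N\le c\,U^{2\beta-1/2}$ the system (\ref{V})--(\ref{Vlimit}) has exactly one solution satisfying
\begin{equation}\label{estKM}
 \|\hat v\|_{\X_\beta}+\|\hat p\|_{\Y}\le C\,U^{2\beta-1/2}.
\end{equation}
\end{Theorem}

As in \cite{KM}, uniqueness refers to solutions which obey the estimate. Two things left implicit there have been spelled out: the largeness of $U$, in the form $U\ge1$, and the meaning (\ref{mean}) of the limit. Neither is a loss. Any positive lower bound on $U$ would do, and Section \ref{examples} shows that the statement is false without one, and also false with pointwise convergence in (\ref{Vlimit}). Finally, the computations in \cite{KM} use the weight $(U+|t|\xi^2)^\beta$ in place of $(1+|t|\xi^2)^\beta$. Our proof covers both norms.

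We obtain Theorem \ref{thmKM} from a stronger statement, in which existence does not involve $\beta$.

\begin{Theorem}\label{thmMain}
There are absolute constants $c_0,C_0>0$ such that the following holds whenever $U>0$ and $N\le c_0U^{1/2}$.
\begin{itemize}
\item[(a)] The system (\ref{V})--(\ref{Vlimit}) has exactly one solution $(v,p)$ with
\[
 \|\hat v\|_{\Z}+\|\hat p\|_{\Y}\le C_0N .
\]
\item[(b)] Given $\beta\in(1/4,1/2)$ and $\gamma\in(0,\beta)$, there is $c_1=c_1(\beta,\gamma)>0$ such that every solution $(v',p')$ with $\|\hat v'\|_{\X_\beta}\le c_1U^\gamma$ coincides with $(v,p)$.
\end{itemize}
\end{Theorem}

The same estimates give the second result of \cite{KM}, their Theorem 1.4. It compares $v$ with the solution $(\bar v,\bar p)$ of the Oseen system
\begin{equation}\label{Oseen}
 U\partial_1\bar v-\Delta\bar v+\nabla\bar p=F,\qquad\Div\bar v=0,
\end{equation}
with $\hat{\bar v}$ bounded and $\hat{\bar p}\in\Y$, which exists and is unique by Lemma \ref{lemLinear}.

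\begin{Theorem}\label{thmOseen}
The solution of Theorem \ref{thmMain} satisfies $\hat v-\hat{\bar v}\in\X_{2\beta}$ for every $\beta\in(1/4,1/2)$.
\end{Theorem}

From \cite{KM} we keep the setting, the order of solving (pressure first, then velocity) and the use of a contraction. The weight of $\Z$ also appears there, inside the proof of their Lemma 4.5. Writing the force as a divergence and eliminating $\partial_1^2$ from the pressure equation are steps found in \cite{FT}. The simplification has two sources. First, the exact formula (\ref{modulus}) reduces all linear estimates to one scalar integral, whatever the relative size of $\xi$ and $U$, and the pressure is just the case $U=0$. Second, the nonlinear term is needed only in $\Y$, where H\"older's inequality suffices, much as in Kato's method \cite{Kato} for the evolution problem. No result of these papers is used below.

Section \ref{aux} solves the linear problem. Section \ref{main} proves the three theorems and gives the two examples. The two inequalities on which everything rests are proved in Section \ref{lemmas}, which uses only the notation above and formulas (\ref{roots})--(\ref{modulus}).

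\section{Auxiliary systems}\label{aux}

For a matrix field $T$ put $(\Div T)_j=\partial_1T_{j1}+\partial_2T_{j2}$. We study the linear system
\begin{equation}\label{lin}
 U\partial_1v-\Delta v+\nabla p=\Div T,\qquad\Div v=0 .
\end{equation}
It covers our forces: if $G_{j1}=0$ and $\hat G_{j2}=\hat F_j/(i\xi)$, then $G$ is real, $F=\Div G$ and $\|\hat G\|_\Y=N$. Thus (\ref{V}) is (\ref{lin}) with $T=G-v\otimes v$. We split (\ref{lin}) into an equation for the pressure and one for the velocity:
\begin{equation}\label{split}
 \Delta p=\Div\Div T,\qquad U\partial_1v-\Delta v=\Div(T-pI).
\end{equation}

\subsection{Derivation of the solution}

After the Fourier transform the gradient becomes $d=(d_1,d_2)=(\partial_t,i\xi)$. For $\xi\ne0$ and $U\ge0$ (the value $U=0$ is included here) let
\begin{equation}\label{roots}
 D=\sqrt{U^2+4\xi^2},\qquad \mu_\pm=\tfrac12(D\mp U)>0 .
\end{equation}
The operator $-\partial_t^2+U\partial_t+\xi^2$ has the continuous fundamental solution
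\[
 V_U(t,\xi)=D^{-1}e^{-\mu_\pm|t|}\qquad\text{for }\pm t\ge0 .
\]
Since $\mu_++\mu_-=D$ and $\mu_+\mu_-=\xi^2$, both rates satisfy
\begin{equation}\label{identity}
 \mu_\pm^2+\xi^2=D\mu_\pm .
\end{equation}
The left-hand side is exactly what appears in $|dV_U|^2$. Therefore
\begin{equation}\label{modulus}
 |dV_U(t,\xi)|=\sqrt{\mu_\pm/D}\;e^{-\mu_\pm|t|}\qquad\text{for }\pm t>0 .
\end{equation}

For the \textbf{pressure}, observe that
\[
 \Div\Div T=\Delta T_{11}+\partial_2\Div g,\qquad g=(T_{12}+T_{21},\,T_{22}-T_{11}).
\]
As $V_0$ is a fundamental solution of $-\partial_t^2+\xi^2$, we set
\begin{equation}\label{p}
 \hat p=\hat T_{11}-i\xi\sum_{k=1}^2(d_kV_0)*\hat g_k .
\end{equation}
For the \textbf{velocity} we set
\begin{equation}\label{v}
 \hat v_j=\sum_{k=1}^2(d_kV_U)*(\hat T-\hat pI)_{jk},\qquad j=1,2.
\end{equation}

\subsection{Main estimates}

\begin{Lemma}\label{lemLinear}
Let $U>0$ and $\hat T\in\Y$. Formulas (\ref{p})--(\ref{v}) give the only solution of (\ref{lin}) with $\hat v\in L^\infty$ and $\hat p\in\Y$. With an absolute constant $K$,
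\begin{equation}\label{linEst}
 \|\hat v\|_\Z+\|\hat p\|_\Y\le K\|\hat T\|_\Y .
\end{equation}
If moreover $|\hat T|\le m(\xi)|t|^{-\alpha}$ for some function $m$ and some $\alpha\in(0,1)$, then
\begin{equation}\label{linEst2}
 |\hat v|\le C_\alpha\, m(\xi)\,|\xi|^{-1}|t|^{-\alpha}.
\end{equation}
\end{Lemma}

\begin{Proof}
We use the kernel bounds of Lemma \ref{lemKernel}. Suppose that $|\hat T|\le m(\xi)|t|^{-\alpha}$. Applying (\ref{k1}) to $V_0$ in (\ref{p}) gives $|\hat p|\le C_\alpha m(\xi)|t|^{-\alpha}$. Applying it to $V_U$ in (\ref{v}) then gives (\ref{linEst2}). For $\alpha=1/2$ and $m=\|\hat T\|_\Y$, using (\ref{k2}) in the second step gives (\ref{linEst}).

For fixed $\xi\neq0$ the kernels decay exponentially in $t$, so convolution with them acts on tempered distributions and commutes with $d$. Hence the transformed equations (\ref{split}) hold for almost every $\xi$, and so does
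\[
 d\cdot\hat v=V_U*(\Div\Div T-\Delta p)^{\wedge}=0 .
\]
Since $\hat T$, $\hat p$ and $\hat v$ are bounded by $C(1+|t|^{-1/2})$, we may integrate these identities in $\xi$ against test functions. This proves (\ref{lin}).

For uniqueness let $T=0$. The symbols of $\Delta$ and $U\partial_1-\Delta$ vanish only at the origin, so a tempered distribution annihilated by either operator is a polynomial. The transform in $x_2$ of a polynomial is supported on the line $\xi=0$, so it vanishes if it is a locally integrable function. Thus $\Delta p=0$ gives $p=0$, and then $U\partial_1v-\Delta v=0$ gives $v=0$.
\end{Proof}

We denote the velocity in Lemma \ref{lemLinear} by $\Sol T$. By uniqueness, it and the pressure are real when $T$ is real.

\section{Main results}\label{main}

\subsection{The proof of Theorems \ref{thmKM} and \ref{thmMain}}

If $(v,p)$ is a solution, then $\widehat{v\otimes v}\in\Y$ by (\ref{XX}). So Lemma \ref{lemLinear} shows that $\hat v\in\Z$, that
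\begin{equation}\label{fixed}
 v=\Phi(v):=\Sol(G-v\otimes v),
\end{equation}
and that $p$ is determined by $v$. Conversely, a real fixed point of $\Phi$ with $\hat v\in\Z$ gives a solution.

\medskip\noindent\emph{Theorem \ref{thmMain}(a).}
Take $C_0=2K$ and $c_0=1/(8\pi K^2)$. Let $B$ be the complete metric space of real vector fields $w$ with $\|\hat w\|_\Z\le2KN$. For $w\in B$ and $\hat z\in\Z$, inequality (\ref{ZZ}) gives
\begin{equation}\label{small}
 \|\widehat{w\otimes z}\|_\Y=\|\widehat{z\otimes w}\|_\Y\le 2\pi KNU^{-1/2}\|\hat z\|_\Z\le\frac1{4K}\|\hat z\|_\Z .
\end{equation}
In particular $\|\hat G-\widehat{w\otimes w}\|_\Y\le 2N$, so $\Phi$ maps $B$ into itself by (\ref{linEst}). Next,
\begin{equation}\label{diff}
 \Phi(w)-\Phi(w')=-\Sol(w\otimes z+z\otimes w'),\qquad z=w-w',
\end{equation}
so by (\ref{linEst}) and (\ref{small}) the Lipschitz constant of $\Phi$ on $B$ is at most $1/2$. Hence $\Phi$ has exactly one fixed point $v\in B$. One more use of (\ref{linEst}) gives $\|\hat v\|_\Z+\|\hat p\|_\Y\le2KN$.

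\medskip\noindent\emph{Theorem \ref{thmMain}(b).}
By (\ref{fixed}), $v'$ is also a fixed point of $\Phi$, and $z=v-v'$ has $\hat z\in\Z$. In (\ref{diff}) we estimate $v\otimes z$ by (\ref{small}) and $z\otimes v'$ by (\ref{ZX}):
\[
 \|\hat z\|_\Z\le\bigl(\tfrac14+KC_1U^{-\gamma}\|\hat v'\|_{\X_\beta}\bigr)\|\hat z\|_\Z .
\]
With $c_1=1/(4KC_1)$ this forces $v'=v$, and hence $p'=p$.

\medskip\noindent\emph{Theorem \ref{thmKM}.}
Take $\gamma=2\beta-1/2$, which lies in $(0,\beta)$. For $U\ge1$ we have $U^\gamma\le U^{1/2}$ and
\begin{equation}\label{norms}
 \|a\|_{\X_\beta}\le\sup\,(U+|t|\xi^2)^\beta|a|\le\|a\|_\Z .
\end{equation}
Set $C=c_1$ and $c=\min\{c_0,c_1/C_0\}$. If $N\le cU^\gamma$, then the solution from (a) satisfies (\ref{estKM}), and by (b) no other solution does. \hfill$\Box$

\medskip
The same lines prove the theorem with the middle expression in (\ref{norms}) as the norm of $\X_\beta$. They also prove it for $U\ge U_0>0$, with constants depending on $U_0$.

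\subsection{The proof of Theorem \ref{thmOseen}}

Since $\bar v=\Sol G$, we have $v-\bar v=-\Sol(v\otimes v)$. With $M=\|\hat v\|_{\X_\beta}$ we have $|\hat v|\le M|t|^{-\beta}|\xi|^{-2\beta}$. Therefore
\[
 |\widehat{v\otimes v}|\le M^2|t|^{-2\beta}\int_\R|\eta|^{-2\beta}|\xi-\eta|^{-2\beta}\,d\eta
 =C_\beta M^2|t|^{-2\beta}|\xi|^{1-4\beta},
\]
where the integral converges because $1/4<\beta<1/2$. (Such convolutions of powers are standard for the evolution problem; see \cite{LJS}.) Now (\ref{linEst2}) with $\alpha=2\beta$ gives
\[
 |\hat v-\hat{\bar v}|\le C_\beta M^2(|t|\xi^2)^{-2\beta}.
\]
Since $\hat v-\hat{\bar v}$ is also bounded, it belongs to $\X_{2\beta}$. \hfill$\Box$

\subsection{Two examples}\label{examples}

These examples justify the formulation of Theorem \ref{thmKM}. They play no part in its proof.

\medskip\noindent\emph{A lower bound on $U$ is necessary.}
Let $F=\varepsilon(\partial_2e^{-|x|^2},0)$ with $\varepsilon>0$ small, and let $(v,p)$ be the solution from Theorem \ref{thmMain} at speed $1$. Then $v\ne0$, because $F$ is not a gradient. The functions
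\[
 v_U=Uv(Ux),\qquad p_U=U^2p(Ux),\qquad F_U=U^3F(Ux)
\]
solve the problem at speed $U$, and $\hat v_U(t,\xi)=\hat v(Ut,\xi/U)$. The three norms in Theorem \ref{thmMain}(a) are all multiplied by $U^{1/2}$, so $(v_U,p_U)$ is the solution given by that theorem.

Fix any $c,C>0$ and take $0<\gamma<2\beta-1/2$. For small $U$ we have $\|\hat F_U/|\xi|\|_\Y\le cU^{2\beta-1/2}$ and $CU^{2\beta-1/2}\le c_1U^\gamma$. By part (b), a solution satisfying (\ref{estKM}) would have to be $(v_U,p_U)$. But $\|\hat v_U\|_{\X_\beta}\ge\|\hat v\|_{L^\infty}>0$ for all $U$, so (\ref{estKM}) fails as $U\to0$.

\medskip\noindent\emph{The limit (\ref{Vlimit}) need not be pointwise.}
Let $\chi(t)=\varepsilon e^{-t^2}$, and define a real divergence-free field by
\[
 \hat{\bar v}=\Bigl(\frac{\chi(t)}{|\xi|},\ \frac{i\chi'(t)}{\xi|\xi|}\Bigr)\quad\text{for }|\xi|>1,
 \qquad\hat{\bar v}=0\quad\text{otherwise}.
\]
It solves (\ref{Oseen}) with $\bar p=0$ and $F=U\partial_1\bar v-\Delta\bar v$. For fixed $U$ we have $N=O(\varepsilon)$, so our theorems apply when $\varepsilon$ is small. The component
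\[
 \bar v_1(t,x_2)=2\chi(t)\int_{|x_2|}^\infty\frac{\cos s}{s}\,ds
\]
blows up as $x_2\to0$, for every $t$. On the other hand, integrating the bound of Theorem \ref{thmOseen} in $\xi$ gives $|v-\bar v|\le C|t|^{-1/2}$. Hence $v$ is unbounded near every point $(t,0)$ with $t\ne0$.

\section{Main lemmas}\label{lemmas}

The first lemma contains all the linear estimates.

\begin{Lemma}\label{lemKernel}
For $U\ge0$, $\xi\ne0$, $t\neq0$ and $0<\alpha<1$,
\begin{align}
 |dV_U|*|t|^{-\alpha}&\le C_\alpha|\xi|^{-1}|t|^{-\alpha},\label{k1}\\
 |dV_U|*|t|^{-1/2}&\le C\,(U+|t|\xi^2)^{-1/2},\label{k2}
\end{align}
where $C_\alpha$ depends only on $\alpha$ and $C$ is absolute.
\end{Lemma}

\begin{Proof}
For $\theta\in\R$ and $s\ge0$ we have $(1+|\theta|)^\alpha\le(1+s)+|\theta-s|^\alpha$. Hence
\begin{equation}\label{scalar}
 (1+|\theta|)^\alpha\int_0^\infty\frac{e^{-s}\,ds}{|\theta-s|^{\alpha}}
 \le\int_0^\infty\frac{(1+s)e^{-s}}{|\theta-s|^{\alpha}}\,ds+1\le A_\alpha:=\frac2{1-\alpha}+3 ,
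\end{equation}
because $(1+s)e^{-s}$ is at most $1$ and has integral $2$, while $|\theta-s|^{-\alpha}\le1$ for $|\theta-s|\ge1$. (For $\alpha=1/2$, this is \cite[Lemma 4.1]{KM} up to the constant.)

By (\ref{modulus}), the convolution $|dV_U|*|t|^{-\alpha}$ is the sum of two terms, one for each $\mu=\mu_\pm$. Rescaling $s$ and using (\ref{scalar}) with $\theta=\pm\mu t$, we bound each of them by
\[
 \sqrt{\frac\mu D}\int_0^\infty\frac{e^{-\mu s}\,ds}{|t\mp s|^{\alpha}}
 \le A_\alpha\,(D\mu)^{-1/2}\bigl(\mu^{-1}+|t|\bigr)^{-\alpha}.
\]
By (\ref{identity}) we have $D\mu\ge\xi^2$, which gives (\ref{k1}). For $\alpha=1/2$ the right-hand side equals $A_{1/2}(D+D\mu|t|)^{-1/2}$. Since also $D\ge U$, this gives (\ref{k2}).
\end{Proof}

The second lemma handles the nonlinear term. It applies to tensor products through the inequality $|\widehat{w\otimes z}|\le|\hat w|\star|\hat z|$.

\begin{Lemma}\label{lemProduct}
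Let $U>0$, $\beta>1/4$ and $0<\gamma<\min\{\beta,1/2\}$. Then, with $C_1=C_1(\beta,\gamma)$,
\begin{align}
 \|a\star b\|_\Y&\le\pi U^{-1/2}\|a\|_\Z\|b\|_\Z,\label{ZZ}\\
 \|a\star b\|_\Y&\le C_\beta\|a\|_{\X_\beta}\|b\|_{\X_\beta},\label{XX}\\
 \|a\star b\|_\Y&\le C_1U^{-\gamma}\|a\|_\Z\|b\|_{\X_\beta}.\label{ZX}
\end{align}
\end{Lemma}

\begin{Proof}
For $\rho>0$ and $2\sigma r>1$, a change of variable gives
\[
 \bigl\|(\rho+|t|\xi^2)^{-\sigma}\bigr\|_{L^r(d\xi)}
 =\rho^{\frac1{2r}-\sigma}\,|t|^{-\frac1{2r}}\,\bigl\|(1+\xi^2)^{-\sigma}\bigr\|_{L^r}<\infty .
\]
Insert this, with $(\rho,\sigma)=(U,1/2)$ for $\Z$ and $(\rho,\sigma)=(1,\beta)$ for $\X_\beta$, into H\"older's inequality
\[
 |a\star b|(t,\xi)\le\|a(t,\cdot)\|_{L^r}\|b(t,\cdot)\|_{L^{r'}},\qquad \frac1r+\frac1{r'}=1 .
\]
The powers of $|t|$ always combine to $|t|^{-1/2}$. The choice $r=r'=2$ gives (\ref{ZZ}) and (\ref{XX}). The choice $1/r=1-2\gamma$, $1/r'=2\gamma$ is admissible because $r>1$ and $2\beta r'=\beta/\gamma>1$, and it gives (\ref{ZX}).
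\end{Proof}

\end{document}
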